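\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\bC}{\mathbb C}\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}\newcommand{\bP}{\mathbb P}
\newcommand{\ft}{\mathfrak t}\newcommand{\ff}{\mathfrak f}
\newcommand{\fu}{\mathfrak u}\newcommand{\fC}{\mathfrak C}
\newcommand{\cA}{\mathcal A}\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}\newcommand{\cU}{\mathcal U}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\stab}{stab}\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Bun}{Bun}\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Pol}{Pol}\DeclareMathOperator{\ord}{ord}
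\DeclareMathOperator{\tp}{top}\DeclareMathOperator{\bt}{bot}
\DeclareMathOperator{\aff}{aff}\DeclareMathOperator{\gr}{gr}

\title[Stable bases and canonical bases]{Stable bases and canonical bases in the $K$-theory of Coulomb branches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Hikita's conjecture on $K$-theoretic canonical bases for smooth resolutions, with isolated torus fixed points, of conical Coulomb branches of quiver gauge theories. These include the Hilbert schemes of points on $\bC^2$. The map exchanging suitably normalized stable bases of opposite chambers is an involution of the integral $K$-theory and does not depend on the chamber. Its canonical basis consists of the indecomposable summands of a tilting bundle. As an application, the wall-crossing matrices of the stable bases are matrices of Kazhdan--Lusztig type bar involutions.
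\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a conical symplectic resolution with an action of $T=A\times\bC^*$, where the torus $A$ preserves the symplectic form and has finitely many fixed points. An alcove in $\Pic(X)_\bR$ gives rise to two kinds of classes in $K_T(X)$. The first are the stable bases of Maulik and Okounkov \cite{OS}, which are characterized by their supports and Newton polytopes. The second are the indecomposable summands of the tilting bundles that Bezrukavnikov and Kaledin construct by quantizing $X$ in large characteristic \cite{BK,Kal}. These summands control the characters of the irreducible modules of the quantization, but the construction gives no formula for their classes.

For the Springer resolution both kinds are understood. Su, Zhao and Zhong \cite{SZZ1,SZZ2} expressed the stable bases and their wall-crossings through the affine Hecke algebra, and categorified them by Verma modules in characteristic $p$. They raised the question of carrying this relation with quantizations over to other symplectic resolutions. Bezrukavnikov and Mirkovi\'c \cite{BM} proved Lusztig's conjecture \cite{Lu} that the tilting summands form a canonical basis, for a bar involution which is again defined through the affine Hecke algebra.

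Using \cite{SZZ1}, Hikita \cite{Hi} observed that Lusztig's involution exchanges the stable bases of opposite chambers, up to scalars. This description makes sense for every $X$. He conjectured that it always defines an involution of $K_T(X)$ independent of the chamber, and that the resulting canonical basis consists of the summands of a tilting bundle \cite[Conjectures 1.1 and 1.2]{Hi}. He proved this for hypertoric varieties, and deduced it from \cite{BM} for the Springer resolution at a particular slope. Related bases for affine Schubert varieties of type $A$ are studied in \cite{DK}, by reduction to Springer theory. We know of no earlier proof of the conjecture for the Hilbert schemes of points on $\bC^2$.

In this paper we prove the conjecture for Coulomb branches. Let $X$ be a resolution, in the sense of Braverman, Finkelberg and Nakajima, of the Coulomb branch of a conical quiver gauge theory. We assume throughout that $X$ is smooth and that $X^A$ is finite, and we write $\dim X=2n$. Examples are the Hilbert schemes of points on $\bC^2$ and on the resolved type $A$ surfaces, the moduli spaces of framed torsion free sheaves on $\bP^2$, and the smooth convolution resolutions of affine Grassmannian slices of type $ADE$; see \cite{BFN2,NT}.

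For a generic real flavor parameter $s$, Webster \cite{We2} constructed a tilting bundle $E^s$ on $X$. We attach to $s$ a slope $\sigma(s)$. As in \cite{Hi}, we assume that stable bases of this slope exist. By \cite{O2} this holds when $X$ has a polarization, for example when $X$ is also a Nakajima variety. Let $v$ be the basic character of $\bC^*$, and let $\chi$ be the Euler form.

\begin{thm}\label{main}
The indecomposable summands of $E^s$ can be shifted by powers of $v$ so that the following holds. Let $\beta$ be the involution of $K_T(X)$ which fixes their classes and the characters of $A$, and sends $v$ to $v^{-1}$. Put $(F,F')=\chi(\beta F,F')$.
\begin{enumerate}
\item For every chamber $\fC$, the stable basis of slope $\sigma(s)$ can be rescaled by signs and powers of $v$ to an orthonormal basis $\{\cS^\fC_x\}_{x\in X^A}$, and
\[\beta(\cS_x^\fC)=\pm v^{-n}\cS_x^{-\fC}.\]
Conversely, any involution with the same linearity which sends each $\cS^\fC_x$ to some $\pm v^{k_x}\cS_x^{-\fC}$ equals $\pm v^k\beta$ for a single $k$.
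\item The classes $F$ with $\beta F=F$ and $(F,F)\in1+v\bZ[X^*(A)][[v]]$ are exactly the classes of the summands, up to signs and characters of $A$.
\item After twisting by characters of $A$, the summands can be labelled by $X^A$ so that $E_x$ is the unique $\beta$-invariant class with
\[E_x\in\cS^\fC_x+\sum_{y}v\bZ[X^*(A)][[v]]\,\cS^\fC_y.\]
\end{enumerate}
\end{thm}

So the stable bases determine the classes of all these tilting bundles. In the other direction, the canonical basis elements are classes of vector bundles, and their restrictions to the fixed points have nonnegative coefficients.

The second result concerns wall-crossings. For the Springer resolution, the nontrivial entries of a wall-crossing matrix are $v-v^{-1}$ up to monomials \cite[Corollary 5.3]{SZZ2}. This is the bar involution of a Hecke algebra of rank one. For the Hilbert scheme, Gorsky and Negu\c t \cite{GN} conjectured that one obtains the Leclerc--Thibon involution; see \cite{KS} for a proof through mirror symmetry. Every wall of every $X$ as above has this structure.

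\begin{thm}[Theorem \ref{wall}]
Let $R$ be the transition matrix between the stable bases on the two sides of a wall, normalized as in \S\ref{sec:wall}. Then $R=U_0(v)^{-1}U_0(v^{-1})$, where $U_0\equiv1\bmod v$ is the leading block, at that wall, of the expansion of the stable basis in the canonical basis. In particular $R(v)R(v^{-1})=1$.
\end{thm}

We point out the limits of these results. The conjecture for arbitrary symplectic resolutions is not proved here. Hikita gives a closed formula for the rescaling factors in terms of the symplectic dual variety. We determine them by the uniqueness in Theorem \ref{main}(1), and do not compare the two. Finally, the slopes $\sigma(s)$ meet every alcove if the flavor line bundles span $\Pic(X)_\bR$, as they do for the Hilbert schemes of $\bC^2$. Otherwise we treat only the alcoves that they meet.

The proof has two inputs. The first is a sharp bound on the Newton polytopes of the tilting bundles at the fixed points. We read it off from the quantization in characteristic $p$, in the spirit of the work of Bezrukavnikov and Okounkov announced in \cite{O1}. Its module-theoretic counterpart is the highest weight structure of Losev \cite{Los}. The second input is the positivity and symmetry of the graded Cartan matrix. The endomorphism algebra of $E^s$ is a convolution algebra on a loop space, where the decomposition theorem is not directly available. We use spaces of quasimaps as finite dimensional models, as is done for the semi-infinite flag variety in \cite{FFKM}. These models have extra correspondences, which we control by the Hodge--Riemann relations.

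\subsection*{Organization of the paper}
In \S\ref{sec:rec} we recall Coulomb branches, their tilting bundles, and stable bases. The Newton polytopes are bounded in \S\ref{sec:res}, and the Cartan matrix is treated in \S\ref{sec:pos}. Theorem \ref{main} is proved in \S\ref{sec:can}, and wall-crossings are the subject of \S\ref{sec:wall}. The Appendix works out $T^*\bP^1$.

\section{Recollection of Coulomb branches and stable bases}\label{sec:rec}

\subsection{Notations}
Fix a quiver, possibly with loops and multiple edges, and dimension vectors $\mathbf v,\mathbf w$. Put
\[G=\prod_i GL(\mathbf v_i),\qquad N=\bigoplus_{i\to j}\Hom(\bC^{\mathbf v_i},\bC^{\mathbf v_j})\oplus\bigoplus_i\Hom(\bC^{\mathbf w_i},\bC^{\mathbf v_i}).\]
Let $F$ be the torus scaling each arrow and each framing vector, with Lie algebra $\ff$. Let $G'$ be the derived group of $G$ and $T_0$ its center, that is, the center of $G$. We write $\ft$ for the Cartan subalgebra of $G$, $W$ for the Weyl group, and $\Lambda\supset\Lambda'$ for the coweight and coroot lattices. Put $\widehat W=W\ltimes\Lambda$ and $W_{\aff}=W\ltimes\Lambda'$. The torus $A$ has character lattice $X^*(A)=\Lambda/\Lambda'$, and $\eta\mapsto\bar\eta$ is the projection $\ft_\bR\to X^*(A)_\bR$.

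The letter $\gamma$ runs over the weights of $\ft\oplus\ff$ in $N$, with multiplicities, and $\alpha$ over the roots. The theory is \emph{conical} if
\begin{equation}\label{conical}
\Delta(\la):=\tfrac12\sum_\gamma|\gamma(\la)|-\sum_{\alpha>0}|\alpha(\la)|>0\qquad\text{for all }0\ne\la\in\Lambda.
\end{equation}

\begin{lem}\label{delta}
There is a nonzero homogeneous semi-invariant $\delta$ of $G$ on $N$ such that $G'$ acts freely on $N_\delta=\{\delta\ne0\}$.
\end{lem}
\begin{proof}
Regard $N$ as the representation space of the quiver with one more vertex, of dimension one. Suppose that its dimension vector is not a Schur root. By \cite{Kac} it is a sum $\mathbf a+\mathbf b$ of nonzero vectors with no generic extensions in either direction. Hence the Euler forms $\langle\mathbf a,\mathbf b\rangle$ and $\langle\mathbf b,\mathbf a\rangle$ are nonnegative. We may assume that $\mathbf a$ vanishes at the new vertex. The coweight $\la$ with $\mathbf a_i$ entries $1$ at each vertex $i$, and all other entries $0$, has $2\Delta(\la)=-\langle\mathbf a,\mathbf b\rangle-\langle\mathbf b,\mathbf a\rangle\le0$. This contradicts \eqref{conical}.

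So we have a Schur root, and the general representation is stable for some character \cite{Kin,Sch}. The group $G$ acts freely on the stable locus. Take for $\delta$ a homogeneous semi-invariant vanishing on the complement of this locus.
\end{proof}

\subsection{Coulomb branches and tilting bundles}
We follow \cite{We1,We2}. In $\ft_\bR\oplus\ff_\bR$ consider the \emph{matter walls} $\gamma(\xi)\in\bZ+\frac12$ and the \emph{root walls} $\alpha(\xi)\in\bZ$. For $\xi$ on no wall put $k_\gamma(\xi)=\lfloor\gamma(\xi)+\frac12\rfloor$. Let $N_\xi\subset N((z))$ be the lattice obtained from $N[[z]]$ by multiplying the weight $\gamma$ part by $z^{-k_\gamma(\xi)}$.

The \emph{extended category} has these $\xi$ as objects. Its morphisms are the elements of $\bC(\ft\oplus\ff)\rtimes\widehat W$, with $\widehat W$ acting through $W$, generated by the following:
\begin{itemize}
\item linear functions $\xi\to\xi$, of degree $2$;
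\item $w:\xi\to w\xi$ for $w\in\widehat W$, of degree $0$;
\item $\phi(\xi,\xi')=\prod_\gamma\gamma^{\max(k_\gamma(\xi')-k_\gamma(\xi),0)}:\xi\to\xi'$, whose degree is the number of matter walls between $\xi$ and $\xi'$;
\item $\partial_r=\alpha^{-1}(1-r):\xi\to\xi$, of degree $-2$, when $\xi$ is adjacent to the root wall with reflection $r$ and root $\alpha$.
\end{itemize}
The morphisms are also graded by $\widehat W/W_{\aff}=X^*(A)$. By \cite[\S3]{We1}, $\Hom(\xi,\xi')$ is free over $\bC[\ft\oplus\ff]$ with a basis $\{\psi_w\}_{w\in\widehat W}$. Here $\psi_w$ is the composite along a general straight path from $\xi$ to $w^{-1}\xi'$, with a Demazure operator at each root wall. If $w$ has translation part $\la$, then $\deg\psi_w=2\Delta(\la)+O(1)$.

Fix $\theta\in X_*(F)$. Let $o$ be an object near $0$, and let $\mathbf e$ be the symmetrizer of $W$ in its endomorphism algebra. Then
\[\mathcal X=\operatorname{Proj}\bigoplus_{k\ge0}\mathbf e\Hom(o-k\theta,o)\mathbf e\]
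is a family over $\ff$, and $X$ is its fibre over $0$ \cite{BFN1,BFN2}. The two gradings give the action of $T=A\times\bC^*$, and the symplectic form has degree $2$. Let $E_\xi$ be the sheaf associated with $\bigoplus_k\Hom(o-k\theta,\xi)\mathbf e$. We have
\begin{equation}\label{transl}
E_{\xi+\theta}=E_\xi(1),\qquad E_{\xi+\la}=e^{\bar\la}E_\xi\quad(\la\in\Lambda),
\end{equation}
where the second formula fixes the sign of the identification $X^*(A)=\Lambda/\Lambda'$. The sheaf $E_\xi$ does not change across a root wall, so we also allow $\xi$ to lie on root walls. A point $s\in\ff_\bR$ is called \emph{generic} if it avoids a countable union of hyperplanes, which we enlarge as needed.

\begin{thm}[Webster {\cite[Theorem A and \S3]{We2}}]\label{webster}\leavevmode
\begin{enumerate}
\item The $E_\xi$ are $T$-equivariant vector bundles of rank $|W|$ on $X$. For generic $s$, let $E^s$ be the sum of the $E_\xi$ over the chambers of $\ft_\bR+s$ modulo $\widehat W$. Then $E^s$ is a tilting generator. For $\xi,\xi'\in\ft_\bR+s$, the space $\Hom(E_\xi,E_{\xi'})$ is the specialization of $\Hom(\xi,\xi')$ at $0\in\ff$.
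\item Let $p$ be a large prime and $\la\in X_*(F)$. On the Frobenius twist of $X_{\bar{\mathbb F}_p}$, on which $A$ acts through the Frobenius map, put
\[\widehat E=\bigoplus_{\eta\in\Lambda/p\Lambda}e^{-\bar\eta}E_{(\eta+\la)/p}.\]
On the formal neighbourhood of the fibre over $0\in\ft/W$, the sheaf $\mathcal End(\widehat E)$ is $A$-equivariantly isomorphic to the algebra of $|W|\times|W|$ matrices over a Frobenius constant quantization of $X$.
\end{enumerate}
\end{thm}

The quantization in (2) is that of Lonergan \cite{Lon}, and $\widehat E$ is the sum of $|W|$ copies of its splitting bundle. By (1), the indecomposable summands of $E^s$, up to twist, form a basis of $K_T(X)$ over $K_T(\mathrm{pt})=\bZ[X^*(A)][v^{\pm1}]$. By localization their number is $|X^A|$.

\subsection{Definition of stable bases}
Our convention is that functions on $X$ have nonnegative degree in $v$. For a rational function $f$, we write $f^\dagger$ for the result of $e^\mu\mapsto e^{-\mu}$, $\bar f$ for that of $v\mapsto v^{-1}$, and $f^\vee$ for that of both.

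For $y\in X^A$, let $\mathsf e_y=\prod(1-w)$ be the product over the $T$-weights of $T_y^*X$. The $A$-weights come in pairs $\pm\alpha_1,\dots,\pm\alpha_n$. Put $\Pi_y=\sum_l[-\frac12\alpha_l,\frac12\alpha_l]$, so that $\mathsf e_y$ has Newton polytope $2\Pi_y$. The Euler form is
\begin{equation}\label{loc}
\chi(F,F')=\sum_i(-1)^i\operatorname{ch}\Ext^i(F,F')=\sum_{y\in X^A}\frac{F|_y^\vee\,F'|_y}{\mathsf e_y}\in\bZ[X^*(A)]((v)).
\end{equation}

\begin{defn}
Let $\fC$ be a chamber, and let $\sigma\in\Pic_A(X)_\bR$ have weight $\sigma_y$ at $y$. A \emph{stable basis of slope} $\sigma$ consists of classes $\stab^\fC_x\in K_T(X)$, $x\in X^A$, such that
\begin{itemize}
\item[(i)] $\stab_x^\fC$ is supported on the full attracting set of $x$;
\item[(ii)] $\stab^\fC_x|_x$ is a signed monomial times the restriction of the structure sheaf of the attracting cell, so its Newton polytope is $c_x+\sigma_x+\Pi_x$ for a unique $c_x$;
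\item[(iii)] for all $y$, the Newton polytope of $\stab_x^\fC|_y$ lies in $c_x+\sigma_y+\Pi_y$.
\end{itemize}
\end{defn}

The stable basis of \cite{OS,SZZ2} with polarization $T^{1/2}$ and slope $\mathcal L$ is the case $\sigma=\mathcal L-\frac12\det T^{1/2}$. We choose the monomials so that $c_x$ is the same for $\fC$ and $-\fC$. We call $\sigma$ generic if $c_x+\sigma_y+\Pi_y$ is not a lattice polytope whenever $x\neq y$ are comparable in an attracting order. An ample line bundle has different weights at such $x$ and $y$. So all but countably many points on a line with ample direction are generic.

Fix $\nu\in\pm\fC$ which is injective on $X^*(A)$. Choose the sign so that the coordinates on the $\fC$-attracting cells have negative $\nu$-weights. For a Laurent polynomial $f$, let $\tp f$ and $\bt f$ be the largest and smallest values of $\nu$ on its exponents. These extend to rational functions. Put $w_y=\max\nu(\Pi_y)$ and $h_x=\nu(c_x)$. For generic $\sigma$,
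\begin{equation}\label{stabbound}
h_x+\nu(\sigma_y)-w_y\le\bt(\stab^{\pm\fC}_x|_y),\qquad\tp(\stab^{\pm\fC}_x|_y)\le h_x+\nu(\sigma_y)+w_y.
\end{equation}
Both are equalities if $y=x$, and both are strict if $y\ne x$.

The supports of $\stab^{-\fC}_x$ and $\stab^\fC_y$ meet in a compact set, so $\chi(\stab_x^{-\fC},\stab^\fC_y)$ is a Laurent polynomial. For $x\ne y$, \eqref{loc} and \eqref{stabbound} give $\tp<h_y-h_x<\bt$, so it is zero. For $x=y$ it is $\pm$ a power of $v$. Thus the basis dual to $\stab^\fC$ is a rescaling of $\stab^{-\fC}$.

\section{Restrictions of the tilting bundles to the fixed points}\label{sec:res}

The summands of $E^s$ satisfy one half of \eqref{stabbound}.

\begin{prop}\label{window}
There is an affine map $\sigma:\ff_\bR\to\Pic_A(X)_\bR$ with $\sigma(s+\theta)=\sigma(s)+\cO(1)$ and with the following property. Let $s$ be generic and $\sigma=\sigma(s)$. Then the indecomposable summands of $E^s$ can be labelled as $E_x$, $x\in X^A$, and twisted by characters of $A$, so that
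\begin{equation}\label{Ebound}
\bt(E_x|_y)\ge h_x+\nu(\sigma_y)-w_y,
\end{equation}
with equality if and only if $x=y$.
\end{prop}

\begin{proof}
Let $\cD_y(s)\subset\ft_\bR$ be the closure of the set of $\eta$ such that the $A$-weight $0$ occurs in $E_{\eta+s}|_y$. It is a $W_{\aff}$-invariant union of closed chambers. By \eqref{transl}, its image $\bar\cD_y(s)$ in $X^*(A)_\bR$ is compact, and
\begin{equation}\label{inD}
\mu-\bar\eta\in-\bar\cD_y(s)\quad\text{for every weight $\mu$ of }E_{\eta+s}|_y .
\end{equation}

\emph{Step 1: dependence on $s$.}
The $\bC^*$-action contracts $\mathcal X$ into $X$. Hence $\mathcal X$ is smooth over $\ff$, the $E_\xi$ are vector bundles on it, and $y$ extends to a section of $A$-fixed points $y_m$, $m\in\ff$. Take $m$ very general. The fibre $M(\xi)=E_\xi|_{y_m}$ has the same $A$-character as $E_\xi|_y$. It is the sum of its generalized eigenspaces $M(\xi)_{\tau'}$ for $\bC[\ft]$, where $\tau'$ runs over the orbit $W\tau$ which is the image of $y_m$ in $\ft/W$. Define $\cD^\tau_y(s)$ as above, using $M(\xi)_\tau$. Then $\cD_y(s)=W\cD_y^\tau(s)$.

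Let $\fu\subset\ft_\bR\oplus\ff_\bR$ be the common kernel of the weights $\gamma$ vanishing at $\tau+m$. It is a rational subspace whose complexification contains $\tau+m$, so it surjects onto $\ff_\bR$. If $\xi'-\xi\in\fu$, then $\phi(\xi',\xi)\phi(\xi,\xi')$ is a product of weights that do not vanish at $\tau+m$. Hence $M(\xi)_\tau\cong M(\xi')_\tau$. Choose a linear map $\tau_y:\ff_\bR\to\ft_\bR$ with graph in $\fu$. We get
\begin{equation}\label{move}
\cD_y^\tau(s+s')=\cD_y^\tau(s)+\tau_y(s').
\end{equation}

\emph{Step 2: characteristic $p$.}
Let $g_y$ be the $A$-character of $\widehat E|_y$. For large $p$, and $\la/p$ in a bounded set, it can be computed in characteristic zero. A Frobenius constant quantization is a locally free deformation of $\mathrm{Fr}_*\cO_X$. So Theorem \ref{webster}(2) gives
\[g_yg_y^\dagger=|W|^2\prod_l\Phi_l\Phi_l^\dagger,\qquad\Phi_l=1+e^{\alpha_l}+\dots+e^{(p-1)\alpha_l}.\]
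Each irreducible factor of $\Phi_l$ in $\mathbb Q[X^*(A)]$ is fixed by $\dagger$ up to a unit. By unique factorization and a comparison of ranks,
\begin{equation}\label{gy}
g_y=|W|\cdot(\text{a monomial})\cdot\prod_l\Phi_l.
\end{equation}
Thus the Newton polytope of $g_y$ is $(p-1)\Pi_y$, translated by the weight at $y$ of the global class $c_1(\widehat E)/\operatorname{rank}\widehat E$.

On the other hand, every weight of $g_y$ has the form $-\bar\eta$ with $\eta\in\Lambda$ and $\eta/p\in\cD_y(\la/p)$. Every class $\eta\in\Lambda/p\Lambda'$ with $\eta/p$ in the interior of $\cD^\tau_y(\la/p)$ contributes such a weight. Let $p\to\infty$ and $\la/p\to s$. Using \eqref{move}, we find a class $\sigma(s)\in\Pic_A(X)_\bR$ such that
\begin{equation}\label{hull}
\text{the convex hull of }-\bar\cD_y(s)\text{ is }\sigma(s)_y+\Pi_y\quad\text{for all }y.
\end{equation}
It depends affinely on $s$ by \eqref{move}, and $\sigma(s+\theta)=\sigma(s)+\cO(1)$ by \eqref{transl}.

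\emph{Step 3: the extreme points.}
Let $K_y(s)\subset\cD_y^\tau(s)$ be the set on which $\nu(\bar\eta)$ is maximal. It is a union of faces of polytopes with nonempty interior, and it depends only on the chamber of $\nu$. Suppose that it contains a segment. By \eqref{move}, the interior of $p\cD^\tau_y(\la/p)$ then contains at least $cp$ lattice points, distinct modulo $p\Lambda'$, at which $\nu$ is within a constant of its maximum. Here $c>0$ and the constant do not depend on $p$. But by \eqref{gy}, the total multiplicity of the weights of $g_y$ within a fixed $\nu$-distance of the lowest one is bounded independently of $p$. So $K_y(s)$ is discrete.

The set $\cD_y^\tau(s)$ is invariant under $\fu\cap\ft_\bR$ and has compact image, so $K_y(s)$ is invariant as well. Therefore $\fu\cap\ft_\bR=0$, and $\tau=\tau_y(m)$.

For very general $m$, the fibre $\mathcal X_m$ is affine. Indeed, the class of its symplectic form is proportional to $m$, and so pairs nontrivially with any curve class of positive $\theta$-degree. Its ring of functions is generated by $\bC[\ft]^W$ and the dressed minuscule monopole operators; see \cite[proof of Proposition 6.8]{BFN1} and \cite[Proposition 3.1]{Wk}. These operators have nonzero $A$-weights. Hence distinct fixed points have distinct images in $\ft/W$. So $\tau_x\ne w\tau_y$ for all $x\ne y$ and $w\in W$. By \eqref{move}, for generic $s$ the countable sets $WK_y(s)+\Lambda$, $y\in X^A$, are pairwise disjoint.

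\emph{Step 4: the labelling.}
For an indecomposable summand $E_b$, let $\cD_b$ be the closure of the set of $\eta$ such that some $v$-shift of $E_b$ is a summand of $E_{\eta+s}$. Put $h_b=\max_{\eta\in\cD_b}\nu(\bar\eta)$. By \eqref{inD} and \eqref{hull},
\[\bt(E_b|_y)\ge h_b+\nu(\sigma_y)-w_y .\]
If equality holds, then the points of $\cD_b$ at which $h_b$ is attained lie in $WK_y(s)+\Lambda$. So for each $b$, equality holds for at most one $y$. For each $y$ it holds for some $b$. To see this, take a chamber in $\cD_y(s)$ whose closure meets $K_y(s)$, and a summand of the corresponding bundle having the weight $0$ at $y$.

There are $|X^A|$ summands, so we obtain a bijection. Finally, twist $E_x$ so that $\bt(E_x|_x)=\bt(\stab^\fC_x|_x)$. Then $h_b=h_x$ for the summand $b$ labelled by $x$.
\end{proof}

The formula for $\sigma(s+\theta)$ holds for every $\theta$ defining the same resolution. So the linear part of $\sigma$ is the usual map from flavor cocharacters to line bundles. Since $\cO(1)$ is ample, $\sigma(s)$ is generic for generic $s$.

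\section{The Cartan matrix}\label{sec:pos}

\subsection{The statement}
In this section we prove the following.

\begin{thm}\label{cartan}
Let $s$ be generic. The indecomposable summands $E_b$ of $E^s$ can be shifted by powers of $v$ so that $C_{bc}=\chi(E_b,E_c)$ satisfies
\[C_{bc}\in\delta_{bc}+v\bZ[X^*(A)][[v]],\qquad C_{bc}=C_{cb}^\dagger .\]
\end{thm}

Choose a bounded open convex set $\Omega\subset X^*(A)_\bR$, and consider the chambers of $\ft_\bR+s$ meeting the slab $\bar\eta\in\Omega$. Let $I$ be the finite set of those which lie in the fundamental alcove of $W_{\aff}$. Put
\[\cA=\bigoplus_{i,j\in I}\Hom(E_j,E_i)^A\subset\operatorname{Mat}_I\big(\bC(\ft)\rtimes W_{\aff}\big).\]
The basis $\psi_w$ and \eqref{conical} show that $\cA$ is bounded below and has finite dimensional graded pieces. A straight path stays in the slab. Hence $\cA$ is generated by the idempotents $e_i$, by $\ft^*$, by the operators $\phi$ between adjacent chambers, and by the $\partial_r$ for the walls of the alcove. We call these the \emph{generators}. As $s$ is generic, matter walls and root walls in $\ft_\bR+s$ are distinct.

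There is an antilinear anti-involution $*$ of $\cA$ which exchanges the two operators $\phi$ at each matter wall and fixes the other generators, taken with real coefficients. On morphisms $a:j\to i$ it is $a\mapsto\epsilon_ja^t\epsilon_i^{-1}$. Here $\epsilon_i=\prod\gamma^{k_\gamma(i)}$, and $t$ is the antilinear anti-automorphism which fixes $\bR(\ft)$, sends $w\in W$ to $\operatorname{sgn}(w)w^{-1}$, and sends the translation $t_\la$ to $\prod\gamma^{\gamma(\la)}t_{-\la}$. The products are over the weights which are nonzero on $\ft$.

A graded module is \emph{self-dual} if it has a nondegenerate sesquilinear form which pairs degree $k$ with degree $-k$, and for which $a^*$ is adjoint to $a$. Graded simple $\cA$-modules are finite dimensional. A primitive idempotent $e$ of degree zero determines, up to shift, a graded simple module $S_e$ with $\dim eS_e=1$.

\begin{prop}\label{posA}
Every $S_e$ has a self-dual shift. Choose it, and let $d_e$ be the degree of $eS_e$. Then $e'\cA e$ vanishes in degrees less than $d_{e'}-d_e$. In degree $d_{e'}-d_e$ its dimension is $1$ if $S_e\cong S_{e'}$, and $0$ otherwise.
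\end{prop}

This implies Theorem \ref{cartan}. Indeed, every twist of a summand by a character of $A$ is the image of some $e$, once $\Omega$ is large. Normalize it by the shift $d_e$. This does not depend on $\Omega$, since $d_e$ is fixed by requiring each $e_iS_e$ to have symmetric graded dimension. The first assertion of the theorem is now the proposition. By self-duality, $S_{e^*}\cong S_e$ and $d_{e^*}=-d_e$. So $*:e'\cA e\to e^*\cA e'^*$ preserves the normalized degree, which is the second assertion.

\subsection{A lemma on Lefschetz modules}

\begin{lem}\label{lef}
Let $V$ be a finite dimensional graded complex vector space. Let $L,L^-$ be operators of degrees $2,-2$ forming an $\mathfrak{sl}_2$-triple with the grading. Let $h$ be a nondegenerate sesquilinear form pairing $V^k$ with $V^{-k}$, for which $L$ is self-adjoint. Let $\cA'$ be a graded algebra of operators on $V$, closed under adjoints and containing degree zero idempotents $e_i$ with sum $1$. Assume that
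\begin{itemize}
\item[(i)] $[L,\cA']\subset\cA'$;
\item[(ii)] $L^-$ kills the part of lowest degree of every graded $\cA'$-submodule;
\item[(iii)] $h(u,L^ku)\ne0$ for all nonzero $u\in e_iV^{-k}$ with $L^-u=0$.
\end{itemize}
Then $V$ is a direct sum of simple graded $\cA'$-modules on each of which $h$ is nondegenerate.
\end{lem}
\begin{proof}
Let $V'$ be a graded submodule stable under $L$. Then $V''=V'\cap V'^\perp$ has the same properties and is isotropic. If $V''\ne0$, take a nonzero $u\in e_iV''$ in the lowest degree $-k$ of $V''$. By (ii) and (iii), $h(u,L^ku)\neq0$, which is absurd. So $h$ is nondegenerate on $V'$. It follows that $V$ is a direct sum of simple graded $\cA'[L]$-modules $V'$, on each of which $h$ is nondegenerate.

In characteristic zero, a derivation of a finite dimensional algebra preserves the radical. By (i), the $\cA'$-socle of $V'$ is therefore $L$-stable, so $V'$ is semisimple over $\cA'$. Derivations of a semisimple algebra are inner. Hence on $V'$ we have $L=L_0+L_1$, where $L_0\in\cA'$, and $L_1$ has degree $2$ and commutes with $\cA'$. The kernel of $L_1$ is a nonzero $\cA'[L]$-submodule, so $L_1=0$. Thus $V'$ is simple over $\cA'$.
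\end{proof}

\subsection{Spaces of quasimaps}
Let $\Bun$ be the stack of $G'$-bundles on $\bP^1$ with an Iwahori structure at $0$. Each simple reflection $r$ of $W_{\aff}$ gives a $\bP^1$-fibration $\pi_r$ of $\Bun$. Let $L$ be the line bundle of degree one on the fibres of every $\pi_r$ \cite{LS}. We also write $L$ for its Chern class.

Let $T_0$ act trivially on $\Bun$. By \cite{AB}, $H^*_{T_0}(\Bun)$ contains the polynomial ring $\Pol=\bC[\ft][L]$. (If $G'=1$, we omit $L$ from $\Pol$.) The group $W_{\aff}$ acts on $\Pol$ so that $\pi_r^*\pi_{r*}=\pm\partial_r$. A translation by $\la$ adds to $L$ the linear form dual to $\la$ under a nondegenerate invariant form. So this action is faithful, and $\Pol^{\oplus I}$ is a faithful $\cA$-module.

For $i\in I$, the lattice $N_i$ is stable under the Iwahori subgroup. For $P\in\Bun$, it defines an extension $\cN_i(P)$ across $0$ of the vector bundle associated with $N$. Fix $m\ge0$. Let $Y_i$ be the space of pairs $(P,\mathsf n)$ with
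\[\mathsf n\in H^0(\bP^1,\cN_i(P)(m\infty)),\qquad\delta(\mathsf n)\not\equiv0,\]
and put $Y=\bigsqcup_i Y_i$. The torus $T_0$ acts on $Y$ through its action on $N$. Choose $c$ with $N_i\subset z^{-c}N[[z]]$ for all $i$. Then $\delta(\mathsf n)$ is a section of $\cO(c\cdot 0+m\infty)^{\deg\delta}$, and we write $\ord_t$ for its order of vanishing at $t\in\bP^1$. Evaluating homogeneous generators of $\bC[N]^{G'}$ on $\mathsf n$ gives a map $f_0:Y\to B_0$, where $B_0$ is the open set $\delta\not\equiv0$ in an affine space.

By Lemma \ref{delta}, $N_\delta\to N_\delta/G'$ is a torsor. So points of $Y$ have no automorphisms. Two of them have the same image exactly when they are isomorphic at the generic point of $\bP^1$, and the isomorphism is then unique. Its matrix entries are polynomials in the two sections divided by a power of $\delta$. Hence the relative position of the two bundles at $t$ is bounded in terms of $\ord_t$. It is trivial if $t\ne0$ and $\ord_t=0$. By Beauville--Laszlo gluing, the fibre of $f_0$ through $(P,\mathsf n)$ is
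\begin{equation}\label{fibre}
F_0\times\prod_{t\ne0}F_t,\qquad F_t=\{g\in\Gr_{G'}\mid g^{-1}\mathsf n\text{ is regular at }t\}.
\end{equation}
Here $F_0$ is the disjoint union over $j\in I$ of the analogous subvarieties of the affine flag variety, defined by the lattices $N_j$.

\begin{lem}
The map $f_0$ is projective, and $L$ is relatively ample.
\end{lem}
\begin{proof}
The argument is the usual one for quasimaps; compare \cite{CKM}. If the underlying bundle of $P$ has splitting type $\zeta$, the values of $\mathsf n$ involve only weights with $\gamma(\zeta)\ge-m-c$. Its general value has a closed free orbit, so these weights lie in no half space of the weight space of $G'$. Hence $\zeta$ lies in one of finitely many bounded polytopes, and $Y$ is of finite type.

The space $Y_i$ is closed in a flag bundle over the space of pairs with no Iwahori structure and a pole of order at most $c$ at $0$. So it suffices to check the valuative criterion for the latter space. Consider a point of $B_0$ over a discrete valuation ring, with a lift over the fraction field. The torsor $N_\delta\to N_\delta/G'$ extends the lift uniquely to the complement of finitely many closed points in the regular surface $\bP^1$ over this ring. Both $G'$-bundles and sections extend uniquely across such points. Finally, $L$ is ample on the affine flag variety and on the affine Grassmannians, hence on the fibres \eqref{fibre}.
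\end{proof}

Let $(y,y')\in Y\times_{B_0}Y$. Let $w\in W_{\aff}$ be the relative position at $0$, and let $\mu$ be the multiset of the nonzero relative positions at the other points. These are dominant elements of $\Lambda'$. Put
\[|\mu|=\sum_{\la\in\mu}(1+\dim\Gr^\la).\]
Under specialization, points of modification may collide, fall into $0$, or have their type lowered. Each of these decreases $|\mu|$. Hence the loci $|\mu|\le a$ are closed. Inside the locus $|\mu|=a$, the type $\mu$ is locally constant, and the length of $w$ does not increase under specialization.

Write $y\sim y'$ if $f_0(y)=f_0(y')$ and, for every $t\ne0$, the two points lie in the same connected component of $F_t$. Let $Y\to B_1\to B_0$ be the Stein factorization. By \eqref{fibre}, $\sim$ is the pullback of an equivalence relation on $B_1$. This relation is the image of the closed locus $|\mu|=0$, so it is closed and finite over $B_0$. By \cite[Lemma 17]{Kol} its geometric quotient $B_2$ exists, and is finite over $B_0$. We obtain a projective $T_0$-equivariant map $f:Y\to B_2$ whose fibres are the equivalence classes.

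\begin{lem}\label{open}
Given $D$, there are an integer $k$ and a quasi-compact open $\cU_1\subset\Bun$ with the following property. For all large $m$ there is a $T_0$-stable open set $B\subset B_2$ such that $Y^\circ=f^{-1}(B)$ satisfies:
\begin{enumerate}
\item $Y_i^\circ$ lies over $\cU_1$ and is smooth;
\item on $Y^\circ$ we have $\kappa:=\ord_0+\sum_{t\ne0,\ \dim F_t>0}\ord_t\le k$;
\item the map $\Pol\to H^*_{T_0}(Y^\circ_i)$ is injective in degrees at most $D$.
\end{enumerate}
\end{lem}
\begin{proof}
The function $\kappa$ is constant on equivalence classes. It is upper semicontinuous, because the $F_t$ form a proper family and orders of vanishing add when points collide. Choose a quasi-compact open $\cU_0\subset\Bun$ whose complement has codimension greater than $D$.

We claim that there is a $k$ such that, for $P\in\cU_0$ and $m$ large, the sections with $\kappa>k$ or $\delta\equiv0$ have codimension greater than $D$. We need two local estimates.

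First, in suitable coordinates $\delta$ is monic of some degree $q$ in one variable. If $\ord\ge\rho$, this variable agrees with one of the $q$ roots to order $\rho/q$. So the condition $\ord_t\ge\rho$ has codimension at least $\rho/q$ minus a constant. Fix $\rho$ for which this exceeds $D+1$.

Second, consider pairs $(\mathsf n,g)$ of a jet $\mathsf n$ and $g\in\Gr^\la$ with $g^{-1}\mathsf n$ regular. For $\la\in\Lambda'$ we have $\sum\gamma(\la)=0$. So the dimension of this space is that of the jet space minus $\Delta(\la)$, and $\Delta(\la)$ is an integer. By \eqref{conical} it is at least $1$ for $\la\ne0$. Hence the condition $\dim F_t>0$ has codimension at least $2$.

Put $k=\rho(D+2)$. If $\kappa>k$, then either some $\ord_t\ge\rho$, or there are $D+1$ points $t\ne0$ with $\ord_t<\rho$ and $\dim F_t>0$. These are conditions on jets of bounded order at boundedly many points, so they are independent for large $m$. Allowing one parameter for each point proves the claim.

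If $\kappa(y)\le k$, the points equivalent to $y$ are obtained by at most $k+1$ modifications of bounded size. So there is a quasi-compact open $\cU_1$, independent of $m$, which contains all their bundles when that of $y$ lies in $\cU_0$. Let $B$ be the complement of the image of the closed set on which $\kappa>k$ or $P\notin\cU_1$. For large $m$, $Y_i^\circ$ is open in a vector bundle over $\cU_1$. It contains a vector bundle over $\cU_0$ with a closed subset of codimension greater than $D$ removed. This gives (1)--(3).
\end{proof}

\subsection{The convolution algebra}
From now on we write $Y$ for $Y^\circ$. Put
\[Z=Y\times_BY,\qquad \mathcal K=\bigoplus_if_*\bC_{Y_i}[\dim Y_i].\]
Then $H^{BM,T_0}_*(Z)=\Ext^*_{T_0}(\mathcal K,\mathcal K)$, and a class in $H^{BM}_a(Y_i\times_BY_j)$ has degree $\dim Y_i+\dim Y_j-a$ \cite[\S8.6]{CG}.

Each generator of $\cA$ has a counterpart of the same degree in this algebra. At a matter wall, one of $Y_i,Y_j$ is a smooth divisor in the other, and we take the graph of the inclusion and its transpose. At a root wall, $\pi_r$ induces a $\bP^1$-fibration of $Y_i$ over $B$, and we take the correspondence $\pm\pi_r^*\pi_{r*}$. Let $\cA'$ be the subalgebra generated by these classes, the $e_i$, and $\ft^*$. Transposition acts on its generators as $*$ does.

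The generators of $\cA$ and of $\cA'$ act in the same way on the image of $\Pol^{\oplus I}$ in $H^*_{T_0}(Y)$. So the two algebras have a common quotient $\bar\cA$, namely their image in the endomorphisms of this space. The module $\Pol^{\oplus I}$ is faithful, and $\cA$ is finite dimensional in bounded degrees. By Lemma \ref{open}(3),
\begin{equation}\label{approx}
\cA\to\bar\cA\text{ is bijective in any given range of degrees, if $D$ is large.}
\end{equation}

The class $L$ commutes with all generators except the $\partial_r$. For a $\bP^1$-fibration on whose fibres $L$ has degree one, $[\partial_r,L]$ is a combination of $1$ and $\alpha\partial_r$. Hence
\begin{equation}\label{normalize}
[L,\cA']\subset\cA'.
\end{equation}

The algebra $\cA'$ involves only modifications at $0$, so it is much smaller than the whole convolution algebra. The next lemma shows that the rest contributes nothing of negative degree. Write $\mathsf WH(Z)$ for the sum over $a$ of the lowest weight parts $W_{-a}H^{BM}_a(Z)$ of the non-equivariant homology. We use two standard facts. Pullback along an affine bundle is an isomorphism on $\mathsf WH$. For $Z'\subset Z$ closed, the sequence
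\[\mathsf WH(Z')\to\mathsf WH(Z)\to\mathsf WH(Z\setminus Z')\to0\]
is exact.

\begin{lem}\label{gen}
For large $m$, the right $\cA'$-module $\mathsf WH(Z)$ is generated by classes of nonnegative degree.
\end{lem}
\begin{proof}
\emph{Step 1.} Right multiplication by a generator is an operation on the second factor of $Z$. It is a cap product, a pushforward or Gysin pullback along a divisor, or $\pi_r^*\pi_{r*}$. None of these changes $\mu$. So they commute with pushforward from the closed loci $|\mu|\le a$, and with restriction from such a locus to the open part $Z_\mu$ of a given type with $|\mu|=a$. By the exact sequence, it suffices to prove the statement for each $\mathsf WH(Z_\mu)$. By Lemma \ref{open}(2), $\mu$ and $w$ range over finite sets independent of $m$.

\emph{Step 2.} Let $C$ be the chamber $i$, and let $C'$ be the image of the chamber $j$ under $w$. Let $Z(C,C')$ be the part of $Z_\mu\cap(Y_i\times Y_j)$ with relative position $w$ at $0$.

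Consider the stack of the following data: a bundle $P\in\cU_1$; a modification $P''$ of $P$ of type $\mu$ at distinct points $t\ne0$; and at each of these points a jet of order $\ell$ of a section regular for both bundles. Take $\ell$ large in terms of $k$. The jet then determines whether $\ord_t\le k$, and in that case it determines $F_t$. Let $\Sigma_\mu$ be the locus where, at each of the points, $\ord_t\le k$ and $P,P''$ lie in the same connected component of $F_t$. It is locally closed, by Stein factorization of the proper family $F_t$. It does not depend on $C$ or $C'$.

A point of $Z(C,C')$ consists of
\begin{itemize}
\item a point of $\Sigma_\mu$;
\item a modification $P'$ of $P''$ at $0$, in the Schubert cell of $w$;
\item a section $\mathsf n$ of $(\cN_i(P)\cap\cN_j(P'))(m\infty)$ with the given jets,
\end{itemize}
subject to the open condition $(P,\mathsf n)\in Y_i$. For large $m$, the jets at the points $t$, and the jets of any bounded order at $0$, can be prescribed freely. So $Z(C,C')$ is open in an iterated affine bundle over $\Sigma_\mu$. Hence $\mathsf WH(Z(C,C'))$ consists of the pullbacks $u_{C'}$ of the classes $u\in\mathsf WH(\Sigma_\mu)$.

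\emph{Step 3.} The locus $Z(C,C)$ is closed in $Z_\mu$. Join $C$ to $C'$ by a general straight path in the slab. Let $\psi\in\cA'$ be the product of the generators along this path. We claim that $u_C\psi$ is supported on the union of $Z(C,C')$ and the loci with shorter $w$, and that it restricts to $\pm u_{C'}$ on $Z(C,C')$.

We argue by induction along the path. Suppose that the next wall leads from $C'$ to $C''$. It has $C$ and $C'$ on the same side. There are three cases.
\begin{itemize}
\item It is a matter wall with $N_{C'}\subset N_{C''}$. Then $N_C\cap N_{C'}=N_C\cap N_{C''}$. So $Z(C,C')=Z(C,C'')$, and pushforward sends $u_{C'}$ to $u_{C''}$.
\item It is a matter wall with $N_{C'}\supset N_{C''}$. Then $N_C\cap N_{C'}$ surjects onto $N_{C'}/N_{C''}$. So $Z(C,C'')$ is cut out transversally in $Z(C,C')$, as an affine subbundle. The Gysin pullback sends $u_{C'}$ to $u_{C''}$.
\item It is a root wall. Then the length of $w$ goes up by one. The map $\pi_r$ embeds $Z(C,C')$, and $Z(C,C'')$ is an $\mathbb A^1$-bundle over the image. So $\pi_r^*\pi_{r*}u_{C'}$ restricts to $u_{C''}$.
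\end{itemize}
In each case the shorter loci contribute only to loci shorter than the new one. This proves the claim. By induction on the length of $w$, the classes $u_C$ generate $\mathsf WH(Z_\mu)$.

\emph{Step 4.} By the description in Step 2 and by \eqref{conical},
\[\dim Z(C,C)\le\dim Y_i+\sum_{\la\in\mu}(1-\Delta(\la))\le\dim Y_i.\]
So every nonzero $u_C$ has nonnegative degree.
\end{proof}

\subsection{Proof of Proposition \ref{posA}}
We use the decomposition theorem, the relative hard Lefschetz theorem, and the Hodge--Riemann relations for the projective map $f$ \cite{Sai,dCM}. Decompose $\bigoplus_k{}^pH^k(\mathcal K)$ by strict supports. Let $\mathcal V$ be the stalk of one summand at a general point $b$ of its support. It is the quotient of $H_*(f^{-1}(b))$ by the radical of the intersection form, taken in the preimage of a transversal slice. The convolution algebra acts on $\mathcal V$, and transposed correspondences are adjoint.

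The class $L$ is part of an $\mathfrak{sl}_2$-triple on $\mathcal V$. Each $e_i\mathcal V^k$ is a pure Hodge structure, and the primitive parts are polarized up to sign. The class $L$ and the generators of $\cA'$ are algebraic. So they preserve the decomposition of $\mathcal V$ by the difference $p-q$ of the Hodge indices. Let $V$ be one summand of this decomposition, and let $h$ be the sesquilinear intersection form on it.

We check the conditions of Lemma \ref{lef}. Condition (i) is \eqref{normalize}, and (iii) is the Hodge--Riemann relation. For (ii), recall that $\mathcal K$ splits into its perverse cohomology in the derived category of mixed Hodge modules. The lowering operator is a morphism of Hodge modules. Hence $L^-$ is induced by a class of degree $-2$ in $\mathsf WH(Z)$. By Lemma \ref{gen}, $L^-$ is a sum of products $ua$ with $\deg u\ge0$ and $a\in\cA'$. Each such $a$ has degree at most $-2$, so it kills the lowest degree part of any submodule. This proves (ii).

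It follows that every $\mathcal V$ is a direct sum of self-dual simple $\cA'$-modules. Let $e\in\cA'$ be a primitive idempotent of degree zero. Since $e\mathcal K\ne0$, the module $S_e$ occurs in some $\mathcal V$, and so has a self-dual shift. Every $e\mathcal V$ is then concentrated in degree $d_e$. Thus $e\mathcal K=\mathcal P_e[-d_e]$ for a semisimple perverse sheaf $\mathcal P_e$.

The part of degree $j$ of $e'\cA'e$ embeds into $\Ext_{T_0}^{j+d_e-d_{e'}}(\mathcal P_e,\mathcal P_{e'})$. This vanishes for $j<d_{e'}-d_e$. For $j=d_{e'}-d_e$ it acts faithfully on the sum of the $\mathcal V$. The image of $\cA'$ in the endomorphisms of that sum is a product of matrix algebras, one for each simple module. So the assertions of the proposition hold for $\cA'$.

They pass to the quotient $\bar\cA$, because primitive idempotents lift. As $\cA$ is bounded below, its graded simple modules have bounded width. Hence they are all killed by elements of large degree, and the differences $d_{e'}-d_e$ are bounded. By \eqref{approx}, for large $D$ they are $\bar\cA$-modules, and the assertions for $\cA$ follow. \qed

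\section{The canonical basis}\label{sec:can}

We now prove Theorem \ref{main}. The argument uses only Proposition \ref{window} and Theorem \ref{cartan}, so it applies to any conical symplectic resolution with a tilting generator having those two properties.

Normalize the summands by Theorem \ref{cartan}, and label them by Proposition \ref{window}. The involution $\beta$ does not depend on the labelling, hence not on $\fC$. For $F=\sum F_xE_x$ and $F'=\sum F'_xE_x$ we have
\begin{equation}\label{form}
(F,F')=\sum_{x,y}F_x^\dagger C_{xy}F'_y,\qquad(F',F)=(F,F')^\dagger .
\end{equation}

\emph{Step 1: triangularity.}
Let $\cS_x$ be a rescaling of $\stab^\fC_x$ by a sign and a power of $v$. Let $\{\cS_x^*\}$ be the dual basis, so that $\chi(\cS_x^*,\cS_y)=\delta_{xy}$. It is a rescaling of $\stab^{-\fC}$. Write
\[E_x=\sum_yQ_{yx}\cS_y,\qquad\cS_x=\sum_yU_{yx}E_y,\qquad P_{yx}=\chi(E_y,\cS_x).\]
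The entries of $U=Q^{-1}$ are Laurent polynomials, and $Q_{yx}=\chi(\cS^*_y,E_x)$. Substitute \eqref{stabbound} and \eqref{Ebound} into \eqref{loc}. We obtain
\[\bt Q_{yx}\ge h_x-h_y,\qquad\tp P_{yx}\le h_x-h_y .\]
The term of a fixed point $z$ attains these bounds only if $x=z=y$. So the inequalities are strict for $x\neq y$.

Expand the entries of $Q$ in increasing $\nu$-degree. The leading coefficient of $Q_{xx}$ is the ratio of the lowest coefficients of $E_x|_x$ and $\cS_x|_x$, and so is nonzero. Inverting $Q$ gives
\begin{equation}\label{Ubound}
\bt U_{yx}\ge h_x-h_y,\quad\text{strictly for }x\neq y.
\end{equation}
The leading coefficients of $Q_{xx}$ and $U_{xx}$ lie in $\bZ[v^{\pm1}]$ and are inverse to each other, so they are units. We can therefore choose the rescaling so that $\cS_x|_x$ and $E_x|_x$ have the same lowest term. The leading coefficient of $U_{xx}$ is then $1$. The top coefficient of $P_{xx}$ is also $1$, since $\cS_x|_x/\mathsf e_x$ is the lowest term of $\cS_x|_x$ divided by a product of factors $1-w$ with $\nu(w)<0$.

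\emph{Step 2: orthonormality.}
The class $\cS_x$ is supported over the attracting locus of the affine cone. Functions on this locus are generated by elements of positive $v$-degree and negative $\nu$-weight. So $P_{yx}$ is a Laurent polynomial divided by factors $1-v^de^\mu$ with $d>0$ and $\nu(\mu)<0$. Its expansion in powers of $v$ therefore agrees with its expansion in decreasing $\nu$-degree. Now
\[(\cS_x,\cS_y)=\sum_zU_{zx}^\dagger P_{zy}.\]
By Step 1, every monomial in this series has $\nu$-degree at most $h_y-h_x$, and strictly less if $x\ne y$. Exchanging $x$ and $y$ and using \eqref{form} gives the opposite inequality. So $(\cS_x,\cS_y)=0$ for $x\ne y$. For $x=y$ only the leading term remains, and it is $1$.

This says that $\beta\cS_x=\cS_x^*$. The canonical bundle of $X$ is $v^{2n}\cO_X$. So Serre duality gives $(\cS^*_x,\cS_x^*)=\chi(\cS_x,\cS_x^*)=v^{-2n}$. The class $\cS_x^{-\fC}$ is a rescaling of $\cS_x^*$ of norm $1$. Hence $\cS_x^*=\pm v^{-n}\cS^{-\fC}_x$. This proves the first part of (1).

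\emph{Step 3: parts (2) and (3).}
Let $F=\sum F_xE_x$ be nonzero. Let $v^j$ be the lowest power of $v$ occurring in the $F_x$, with coefficients $f_x\in\bZ[X^*(A)]$. Since $C\equiv1\bmod v$, the series $(F,F)$ begins with $v^{2j}\sum f_x^\dagger f_x$. The constant term of $\sum f_x^\dagger f_x$ is the sum of the squares of all coefficients of the $f_x$. So $(F,F)\equiv1\bmod v$ holds exactly when $j=0$ and $F\equiv\pm e^\mu E_x\bmod v$ for some $\mu$ and $x$. If also $\beta F=F$, then all $F_x$ are invariant under $v\mapsto v^{-1}$, and so $F=\pm e^\mu E_x$. This proves (2).

Apply the same observation to $F=\cS_x$. As the leading coefficient of $U_{xx}$ is $1$, we get $U\equiv1\bmod v$. Hence $Q\equiv 1\bmod v$, which is the expansion in (3). Any class with such an expansion is congruent to $E_x$ modulo $v$. If it is $\beta$-invariant, it equals $E_x$.

\emph{Step 4: uniqueness of the normalization.}
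Let $\beta'$ be an involution as in (1). Then $\beta'=\Theta\beta$, where $\Theta$ is linear and $\Theta\cS_x^*=d_x\cS_x^*$ with $d_x=\pm v^{l_x}$. The relation $\beta'^2=1$ gives $\Theta\cS_x=d_x\cS_x$. The bases $\cS$ and $\cS^*$ are triangular in opposite directions with respect to the basis of fixed points. So $\Theta$ is diagonal in that basis too, with the same entries.

Fix a value $d$. Let $\epsilon$ be the polynomial in $\Theta$ whose eigenvalues are $\epsilon_x=1$ if $d_x=d$, and $\epsilon_x=-1$ otherwise. It commutes with $\beta$. So $F=\epsilon E_x-\epsilon_xE_x$ is a $\beta$-invariant element of the localized $K$-theory. By \eqref{Ubound} and Step 3, the expansion of $Q-1=\sum_{k\geq1}(1-U)^k$ in increasing $\nu$-degree has coefficients in $v\bZ[v]$. The same then holds for the coordinates of $F$ in the basis $\cS$, and hence in the basis $E$. The latter are invariant under $v\mapsto v^{-1}$, so $F=0$.

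Thus $E_x|_y=0$ whenever $\epsilon_y\ne\epsilon_x$. But $E_x$ is a nonzero vector bundle on a connected variety. So all $d_y$ are equal, and the proof of Theorem \ref{main} is complete. \qed

\begin{rem}
By Step 4, the factors in Theorem \ref{main}(1) are determined by the stable bases alone, up to one common factor. In particular, any normalization for which Hikita's map is an involution gives $\beta$, up to such a factor.
\end{rem}

\section{Wall-crossings}\label{sec:wall}

Let $s_0\in\ff_\bR$ be such that the line $s_0+\bR\theta$ contains a generic point, for example a general point of a wall for the stable bases. Let $s_+$ and $s_-$ be generic points of this line, close to $s_0$ and on opposite sides of it. Put $\sigma^0=\sigma(s_0)$ and $\sigma^\pm=\sigma(s_\pm)$.

Since $\theta$ is ample, the sign of $\nu(\cO(1)|_z)-\nu(\cO(1)|_x)$ is the same for all pairs $z\ne x$ with $z$ in the full $(-\fC)$-attracting set of $x$. We name the two sides so that, for these pairs,
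\begin{equation}\label{side}
\nu(\sigma_z^+-\sigma_x^+)>\nu(\sigma^0_z-\sigma_x^0)>\nu(\sigma_z^--\sigma_x^-).
\end{equation}

Let $\beta$, $\cS^+_x$ and $U$ be the data of \S\ref{sec:can} for $s_+$ and $\fC$. They do not change as $s_+$ approaches $s_0$. Let $\cS_x^-$ be the stable basis of slope $\sigma^-$, normalized by $\cS_x^-|_x=\cS_x^+|_x$. The wall-crossing matrix $R$ is defined by
\[\cS^-_x=\sum_yR_{yx}\cS_y^+.\]
Let $h_x^0$ be the limit of $h_x$ at $s_0$. For a matrix $M$ with $\bt M_{yx}\ge h^0_x-h^0_y$, let $\gr M$ consist of the terms of $\nu$-degree exactly $h_x^0-h_y^0$. This operation is multiplicative. By Step 1 of \S\ref{sec:can}, it applies to $U$ and $U^{-1}$. Put $U_0=\gr U$.

\begin{thm}\label{wall}
We have $R=U_0^{-1}\,\overline{U_0}$. In particular $R\bar R=1$, and $U_0$ is the Kazhdan--Lusztig matrix of this bar involution.
\end{thm}
\begin{proof}
The entry $R_{yx}=\chi(\cS_y^{+*},\cS_x^-)$ is a Laurent polynomial. By \eqref{stabbound}, in the limit $s_\pm\to s_0$, it is homogeneous of $\nu$-degree $h_x^0-h_y^0$. So $R=\gr R$. By the supports and the normalization, $R_{xx}=1$.

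The matrix of $\beta$ in the basis $\cS^+$ is $U^{-1}\bar U$. Since $\beta\cS_x^+=\cS_x^{+*}$, we also have
\[U^{-1}\bar U=RM,\qquad M_{yx}=\chi(\cS_y^{-*},\cS_x^{+*}).\]
Consider the term of a fixed point $z$ in $M_{yx}$. Its lowest degree is $\bt(\cS_x^{+*}|_z)-\tp(\cS_y^{-*}|_z)+2w_z$. By \eqref{stabbound} and \eqref{side}, this is at least $h_x^0-h_y^0$, and equality requires $z=x$ and $z=y$. So $\gr M$ is diagonal, and $U_0^{-1}\overline{U_0}=R\gr M$.

By \eqref{Ubound}, the diagonal entries of $U^{-1}\bar U$ have leading term $1$. Hence $\gr M=1$. Finally, $U_0\equiv1\bmod v$, and $U_0$ is unitriangular for the order given by $h_x-h^0_x$. So it is the unique such solution of $\overline{U_0}=U_0R$.
\end{proof}

\section{Appendix: the example of $T^*\bP^1$}

Take $G=\bC^*$ and $N=\bC^2$, so that $X=T^*\bP^1$. The chambers of $\ft_\bR+s$ are consecutive intervals, indexed by $j\in\bZ$. Each $E_j$ is a line bundle, and $E_{j+2}=e^\alpha E_j$, where $\alpha$ generates $X^*(A)$. The $A$-invariant part of $\Hom(E_i,E_j)$ has graded dimension $v^{|i-j|}/(1-v^2)$.

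For $\nu(\alpha)>0$ the orthonormal stable basis and its inverse expansion are
\[\cS_j=E_j-vE_{j+1},\qquad E_j=\sum_{k\ge0}v^k\cS_{j+k}.\]
The class $\cS_j$ is that of a line bundle on a cotangent fibre for one parity of $j$. For the other parity it is that of a line bundle on the union of the other fixed fibre and the zero section. We have
\[\beta\cS_j=-v^{-1}(E_{j+1}-vE_j),\]
and the class in parentheses is a stable basis element for the opposite chamber.

A wall is reached when the interval $j+1$ shrinks to a point. On the side specified by \eqref{side}, the leading block and the wall-crossing matrix are
\[U_0=\begin{pmatrix}1&0\\-v&1\end{pmatrix},\qquad U_0^{-1}\overline{U_0}=\begin{pmatrix}1&0\\v-v^{-1}&1\end{pmatrix}.\]
With $v=q^{1/2}$, this is the coefficient $q^{1/2}-q^{-1/2}$ found in \cite{SZZ2}.

\end{document}
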